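\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rT}{{\rm T}}
\newcommand{\pd}{\partial}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Smooth Adiabatic Fredholm Theory}
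\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite dimensional reductions of adiabatic limits that cover open subsets of the moduli space and are smooth in all variables, up to the boundary and corners of the space of adiabatic parameters. For elliptic families whose constants grow polynomially, a nondegenerate reduction of this kind exists if and only if a single linear estimate holds. This estimate may lose any number of derivatives and any power of the parameters, and it follows from the axioms of Bottman and Wehrheim. We also show that their continuous reduction theorem needs one additional hypothesis, after which several others can be dropped. As an application we obtain smooth Kuranishi charts with corners for quilted Floer trajectories in which any number of strips shrink at arbitrary relative speeds.
\end{abstract}

\maketitle
\tableofcontents

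\section{Introduction}

This paper concerns the local structure of moduli spaces at an adiabatic limit, where an elliptic equation $\cF_\eps(\gamma)=0$ changes its type as a parameter reaches zero. There are two standard cases.

\begin{example}\hfill
\begin{itemize}
\item[{\bf [AF]}] Instantons on a four-manifold with shrinking surface fibres converge to holomorphic curves in a moduli space of flat connections \cite{DS}. Symplectic vortices have a similar limit \cite{GS}.
\item[{\bf [QF]}] A strip of width $\eps$ in a pseudoholomorphic quilt solves $\pd_tu=\eps J\pd_su$ after rescaling. At $\eps=0$ the two adjacent Lagrangian correspondences are replaced by their composition \cite{WW}. If $n$ strips shrink independently, the parameter space has a corner of codimension $n$.
\end{itemize}
\end{example}

These works match transverse solutions for $\eps=0$ with solutions for small $\eps>0$. To dispense with transversality, Bottman and Wehrheim \cite{BW} introduced adiabatic Fredholm families: maps $(\cF_\eps)_{\eps\in\Delta}$ between fixed vector spaces $\Gamma$ and $\Omega$ that obey uniform estimates in $\eps$-dependent norms. Their main result \cite[Thm.~1.8]{BW} describes the zeros near the origin by a map $f:\Delta_\sigma\times\cV_\fK\to\fC$. Here $\Delta_\sigma\subset\Delta$ and $\cV_\fK\subset\fK$ are neighbourhoods of $0$, and $\fK,\fC$ are the kernel and cokernel of $\rD\cF_0(0)$. Three things separate this from the smooth Kuranishi charts of classical Fredholm theory.
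\begin{itemize}
\item[(a)] No differentiability of $f$ in $\eps$ is obtained.
\item[(b)] The chart covers the zeros of small $\eps$-norm, and these need not form a neighbourhood of the origin in the moduli space (Example~\ref{ex:open}).
\item[(c)] Each application requires norms in which linear and nonlinear estimates are uniform at once.
\end{itemize}
We address all three. For (a) the equation must of course depend smoothly on $\eps$. We take $\Delta=[0,r)^n\times(-r,r)^{n'}$ with $r\le1$, and write $\rho=\rho(\eps)$ for the smallest nonzero number among $\eps_1,\dots,\eps_n$, or $\rho=1$ if there is none. The precise form of the following notions is in \S\ref{sec:tempered}.

\step{Simplified Definition:} A family $\cF_\eps:\Gamma\supset\cV\to\Omega$ of maps between Fr\'echet spaces is {\bf tempered} if over each stratum of $\Delta$ it is a smooth elliptic problem, of a fixed index, whose elliptic constants are bounded by powers of $\rho^{-1}$. The Sobolev completions may change from one stratum to the next. Given a projection $\pi:\Gamma\to\fK$ and a representative $\fC\subset\Omega$ of the cokernel, put
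\begin{equation}\label{eq:g}
g_\eps(\fc,\gamma):=\bigl(\pi\gamma,\ \cF_\eps(\gamma)-\fc\bigr).
\end{equation}
The family is {\bf stable} if at sufficiently accurate approximate solutions $w$ there is an estimate $|v|\le\rho^{-N}q(\rD g_\eps(w)v)$. Here $|\cdot|$ is the lower order term of the elliptic estimates, $N$ is any exponent, and $q$ is any continuous seminorm.

\begin{theorem}\label{thm:main}
For a tempered family with a stabilization $(\pi,\fK,\fC)$, the following are equivalent.
\begin{itemize}
\item[(i)] The family is stable.
\item[(ii)] On an open neighbourhood $X=\Delta_\sigma\times\cV_\fK$ of $(0,0)$ there is a $\cC^\infty$ map $\sigma=(f,\gamma_\sigma):X\to\fC\times\cV$ with $\sigma(0,0)=0$ and $g_\eps(\sigma(\eps,\fk))=(\fk,0)$. It is nondegenerate: the operators $\rD g_\eps(\sigma(\eps,\fk))$ are bijective, and their inverses take smooth families to smooth families.
\end{itemize}
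In this case, after shrinking $X$, the map $\phi(\eps,\fk)=(\eps,\gamma_\sigma(\eps,\fk))$ is a homeomorphism onto an open subset of $\{(\eps,\gamma)\,|\,\cF_\eps(\gamma)\in\fC\}\subset\Delta\times\Gamma$, with inverse $(\eps,\gamma)\mapsto(\eps,\pi\gamma)$. It identifies the zero set of the $\cC^\infty$ map $f:X\to\fC$ with an open neighbourhood of $(0,0)$ in $\bigcup_\eps\{\eps\}\times\cF_\eps^{-1}(0)$.
\end{theorem}

Since $\phi^{-1}$ is the restriction of a linear map, the transition maps between such charts are smooth.

The next theorem applies this to the reductions of \cite{BW}. It also treats topological parameter spaces, where a correction is needed. Example~\ref{ex:gap} satisfies the hypotheses of \cite[Thm.~1.8]{BW} for every $\ell$, but its zero set is not locally compact, so that theorem does not hold as stated. What is missing is a bound, called [Confinement] in \S\ref{sec:BW}, on the $\eps$-norm of a solution for a nearby parameter $\eps_0$.

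\begin{theorem}\label{thm:BW}
Let $(\cF_\eps)$ be an adiabatic Fredholm family, with solution maps $\sigma_\eps=(f_\eps,\gamma_\eps)$ and radius $R$ as in \S\ref{sec:BW}.
\begin{itemize}
\item[(a)] Suppose that it is tempered in the sense of Definition~\ref{def:both}. Then it is stable, and near $(0,0)$ the map $(\eps,\fk)\mapsto\sigma_\eps(\fk)$ has all properties of $\sigma$ in Theorem~\ref{thm:main}. In particular $f$ is $\cC^\infty$ jointly in $(\eps,\fk)$.
\item[(b)] Let $\Delta$ be any topological space. Assume {\rm [Uniform Bounds]$_\ell$}, but only the order zero conditions {\rm [Regularizing]$_0$} and {\rm [Pointwise Continuity]$_0$}. Then {\rm [Confinement]} is necessary and sufficient for
\begin{equation}\label{eq:cont}
\lim_{\eps\to\eps_0}\|\sigma_\eps(\fk)-\sigma_{\eps_0}(\fk)\|_\eps=0\qquad\text{for all $(\eps_0,\fk)$ near $(0,0)$.}
\end{equation}
If it holds, then on a neighbourhood $X$ of $(0,0)$ the maps $(\eps,\fk)\mapsto\rD^kf_\eps(\fk)$ are continuous for $k\le\ell$, and $\phi(\eps,\fk)=(\eps,\gamma_\eps(\fk))$ is a homeomorphism from $f^{-1}(0)$ onto
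\[
\{(\eps,\gamma)\,|\,\cF_\eps(\gamma)=0,\ \|\gamma\|_\eps<R,\ (\eps,\pi\gamma)\in X\}\ \subset\ \Delta\times(\Gamma,\|\cdot\|_0).
\]
\end{itemize}
\end{theorem}

Part (a) assumes neither confinement nor uniform bounds on higher derivatives. It fails without polynomial growth of the elliptic constants, even for affine equations (Example~\ref{ex:growth}).

For [QF], the case of one shrinking strip is sketched in \cite[Thm.~3.4]{BW}, with regularity $\cC^1$ in $\fk$ and $\cC^0$ in $\eps$. Theorem~\ref{thm:QF} below gives $\cC^\infty$ charts for any number of shrinking strips, assuming immersed composition. Their images are open even in the $\cC^0$ topology.

\begin{rmk}[Earlier work]
The stabilized map \eqref{eq:g}, and the idea of writing an adiabatic limit on fixed spaces with a different completion at $\eps=0$, are due to \cite{BW}. Compensating for polynomially large inverses by very accurate approximate solutions is a familiar device; see Fine \cite{Fi} and the abstract Nash--Moser theorem of Texier and Zumbrun \cite{TZ}. The latter concerns one parameter $\eps>0$, takes the approximate solution as given, and yields uniqueness in a ball that shrinks with $\eps$. Melrose and Zhu \cite{MZ} prove boundary regularity of degenerating hyperbolic metrics by a formal solution followed by a flat correction, and our induction step has the same pattern. The energy estimate in \S\ref{sec:QF} adapts one of Wehrheim and Woodward \cite[\S3.2]{WW}, whose single strip analysis was extended to higher derivatives by Bottman \cite{B}.
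\end{rmk}

\begin{rmk}[Scope]
Like those of \cite{BW}, our charts are centred at configurations without bubbles or breaking. The smooth results are for ordinary corners. We do not verify the hypotheses for [AF].
\end{rmk}

The definitions are in \S\ref{sec:def} and the examples in \S\ref{sec:ex}. The proofs in \S\ref{sec:proofs} proceed by induction over the faces of $\Delta$. A solution on the boundary of a face is extended formally in \S\ref{sec:formal} and corrected in \S\ref{sec:sol}. Openness and the necessity of stability are proved in \S\ref{sec:red}, by sorting the parameters according to their rate of decay.

\section{Adiabatic and Tempered Families}\label{sec:def}

Throughout, $W=\fC\times\Gamma$ and $Z=\fK\times\Omega$. Norms and seminorms on $\Gamma,\Omega$ are extended to $W,Z$ by adding a fixed norm $|\cdot|$ on the finite dimensional factor.

\subsection{Adiabatic Fredholm Families}\label{sec:BW}

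We restate \cite[Defs.~2.1, 2.13]{BW}. A modulus is a monotone continuous function on $[0,\infty)$ that vanishes at $0$.

\begin{definition}\label{def:BW}
An {\bf adiabatic Fredholm family} over a pointed topological space $(\Delta,0)$ consists of vector spaces $\Gamma,\Omega$ with norms $\|\cdot\|_\eps\ge\|\cdot\|_0$, a convex $\|\cdot\|_0$-open set $0\in\cV_\Gamma\subset\Gamma$, and maps $\cF_\eps:\cV_\Gamma\to\Omega$, each uniformly $\cC^1$ in the $\eps$-norms. The operators $D_\eps=\rD\cF_\eps(0)$ are Fredholm of constant index between the completions. The kernel of $D_0$ is a subspace $\fK\subset\Gamma$ with a bounded projection $\pi$, and $\fC\subset\Omega$ represents the cokernel. For a constant $C$, a modulus $c$, and a continuous function $c_\Delta$ with $c_\Delta(0)=0$, one requires
\begin{gather*}
\|\xi\|_0+\|\fc\|_0\le C\bigl(\|\pi\xi\|_0+\|D_0\xi-\fc\|_0\bigr),\qquad
\|\xi\|_\eps\le C\bigl(\|D_\eps\xi\|_\eps+\|\xi\|_0\bigr),\qquad \|\fc\|_\eps\le C\|\fc\|_0,\\
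\|\rD\cF_\eps(\gamma)\xi-D_\eps\xi\|_\eps\le c(\|\gamma\|_\eps)\|\xi\|_\eps,\qquad
\|D_\eps\xi-D_0\xi\|_0\le c_\Delta(\eps)\|\xi\|_\eps
\end{gather*}
for $\xi\in\Gamma$, $\fc\in\fC$, $\gamma\in\cV_\Gamma$. Finally, $\cF_0(0)=0$ and $\|\cF_\eps(0)\|_\eps\to0$ as $\eps\to0$.

Write $\rT^\ell$ for the iterates of $\rT\cF(\gamma,\xi)=(\cF(\gamma),\rD\cF(\gamma)\xi)$, and consider three further conditions.
\begin{description}
\item[{[Uniform Bounds]$_\ell$}] Each $\cF_\eps$ is $\cC^\ell$. For $1\le k\le\ell$, in the $\eps$-norms, $\rD^k\cF_\eps(0)$ has a bound and $\rD^k\cF_\eps$ has a modulus of continuity, both independent of $\eps$.
\item[{[Pointwise Continuity]$_\ell$}] If $\underline\gamma\in\rT^\ell\cV_\Gamma$ and $\rT^\ell\cF_{\eps_0}(\underline\gamma)\in\rT^\ell\fC$, then $\|\rT^\ell\cF_\eps(\underline\gamma)-\rT^\ell\cF_{\eps_0}(\underline\gamma)\|_\eps\to0$ as $\eps\to\eps_0$.
\item[{[Regularizing]$_\ell$}] If $\underline\gamma$ lies in the completed domain and $\rT^\ell\cF_\eps(\underline\gamma)\in\rT^\ell\Omega$, then $\underline\gamma\in\rT^\ell\cV_\Gamma$.
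\end{description}
The family is {\bf $\cC^\ell$-regular} if these hold, the last one with order $\max\{1,\ell\}$.
\end{definition}

By \cite[Lemma~4.5]{BW}, the operators $\rD g_\eps(0)$ have uniformly bounded inverses between the completions for $\eps$ near $0$. The contraction principle (Lemma~\ref{lem:newton}) then gives $R,C_Q>0$ such that
\begin{equation}\label{eq:BW}
\|v\|_\eps\le C_Q\|\rD g_\eps(w)v\|_\eps,\qquad
\|w-w'\|_\eps\le C_Q\|g_\eps(w)-g_\eps(w')\|_\eps
\qquad\text{if }\|w\|_\eps,\|w'\|_\eps\le R,
\end{equation}
with $\rD g_\eps(w)$ invertible. For $(\eps,\fk)$ near $(0,0)$ it also gives a unique solution $\sigma_\eps(\fk)=(f_\eps(\fk),\gamma_\eps(\fk))$ of $g_\eps(w)=(\fk,0)$ in this ball of the completion, and $\|\sigma_\eps(\fk)\|_\eps\le R/2$. These are the solution maps of \cite{BW}. Under [Regularizing]$_0$ they take values in $W$, so the following condition makes sense.
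\begin{description}
\item[{[Confinement]}] For each $(\eps_0,\fk)$ near $(0,0)$, we have $\|\sigma_{\eps_0}(\fk)\|_\eps\le R$ for all $\eps$ near $\eps_0$.
\end{description}

\subsection{Tempered Families and Stability}\label{sec:tempered}

Let $\Delta=[0,r)^n\times(-r,r)^{n'}$. For $S\subset\{1,\dots,n\}$, the face $\Delta_S$ is given by $\eps_i=0$ for $i\in\{1,\dots,n\}\smallsetminus S$. The stratum $\Delta_S^\circ\subset\Delta_S$ is given by $\eps_i>0$ for $i\in S$. A {\bf scale} on a Fr\'echet space $\Gamma$ is a sequence of Banach spaces $\Gamma^0\supset\Gamma^1\supset\cdots$ with continuous inclusions, whose projective limit is $\Gamma$, and in each of which $\Gamma$ is dense.

\begin{definition}\label{def:tempered}
A {\bf tempered family} consists of the following data:
\begin{itemize}
\item Fr\'echet spaces $\Gamma,\Omega$ with scales $(\Gamma_S^j)$, $(\Omega_S^j)$ for every $S$, whose norms are written $\|\cdot\|_{S,j}$;
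\item a continuous seminorm $|\cdot|$ on $\Gamma$;
\item the open unit ball $\cV\subset\Gamma$ of a seminorm that extends continuously to every $\Gamma^j_S$, with unit balls $\cV_S^j$;
\item a map $\cF:\Delta\times\cV\to\Omega$ with $\cF_0(0)=0$.
\end{itemize}
For all $S$ and $j$ we require four properties.
\begin{description}
\item[{[Smoothness]}] $\cF$ extends to a smooth map $\Delta_S\times\cV^j_S\to\Omega^j_S$.
\item[{[Index]}] For $\eps\in\Delta_S^\circ$ and $\gamma\in\cV$, the operator $\rD\cF_\eps(\gamma):\Gamma_S^j\to\Omega_S^j$ is Fredholm. Its index is independent of $S,j,\eps,\gamma$.
\item[{[Elliptic Regularity]}] If $\eps\in\Delta_S^\circ$, $\gamma\in\cV_S^j$ and $\cF_\eps(\gamma)\in\Omega$, then $\gamma\in\Gamma$.
\item[{[Polynomial Growth]}] For each compact $B\subset\Delta_S\times\cV$ there are $C,N$ such that
\[
\|\xi\|_{S,j}\le C\rho^{-N}\bigl(\|\rD\cF_\eps(\gamma)\xi\|_{S,j}+|\xi|\bigr)
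\qquad\text{for }\xi\in\Gamma,\ (\eps,\gamma)\in B,\ \eps\in\Delta_S^\circ .
\]
\end{description}
A {\bf stabilization} is a continuous linear map $\pi:\Gamma\to\fK$ and a subspace $\fC\subset\Omega$, with $\fK,\fC$ finite dimensional, such that $\rD g_0(0):W\to Z$ is bijective.
\end{definition}

We write $\cW=\fC\times\cV$, and refer to $W^j_S=\fC\times\Gamma_S^j$ and $Z^j_S=\fK\times\Omega^j_S$ as level $(S,j)$. After discarding finitely many levels, $\pi$ and $|\cdot|$ are continuous on all of them.

For a stabilization, $\rD g_0(0)$ is invertible on each level $(\emptyset,j)$. Indeed, its image is closed and dense. Its kernels are therefore nested spaces of the same finite dimension, so they lie in $W$ and vanish. It follows that $\rD g_\eps(w)$ has index zero on level $(S,j)$ whenever $\eps\in\Delta^\circ_S$ and $w\in\cW$.

Stabilizations always exist. On level $(\emptyset,0)$ take the kernel $\fK$ of $\rD\cF_0(0)$, a bounded projection onto it, and a complement $\fC\subset\Omega$ of the image. Then $\rD g_0(0)$ is injective of index zero on every level $(\emptyset,j)$, hence bijective on $W$. In particular $\fK\subset\Gamma$.

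\begin{definition}\label{def:stable}
The family is {\bf stable} if there are a neighbourhood $U$ of $(0,0)$ in $\Delta\times\cW$, a continuous seminorm $q$ on $Z$, and $N\ge0$ such that
\begin{equation}\label{eq:stable}
|v|\le\rho^{-N}q\bigl(\rD g_\eps(w)v\bigr)\qquad\text{for all }v\in W
\end{equation}
at every $(\eps,w)=(\eps,\fc,\gamma)\in U$ with $q(0,\cF_\eps(\gamma)-\fc)\le\rho^N$.
\end{definition}

\begin{definition}\label{def:both}
An adiabatic Fredholm family is {\bf tempered} if its restriction to some $\cV\subset\cV_\Gamma$ is a tempered family with stabilization $(\pi,\fK,\fC)$, and its norms are compatible in the following sense. On $\Gamma$, each $\|\cdot\|_\eps$ is continuous and $|\cdot|\le C\|\cdot\|_0$. On $\Omega$, we have $\|\cdot\|_\eps\le\rho^{-N}q$ for some $N$ and some continuous seminorm $q$.
\end{definition}

\section{Examples}\label{sec:ex}

\subsection{Necessity of the Hypotheses}

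Fix $\beta\in\cC_c^\infty((-1,1))$ with $\beta(y)=y$ near $0$.

\begin{example}[Confinement]\label{ex:gap}
Let $\Delta=[0,1)$, $\cV_\Gamma=\Gamma=\Omega=\bR^2$, and $h(k)=e^{-1/k^2}$ with $h(0)=0$. Set
\[
\cF_0(k,x)=\bigl(x-h(k),\,x\bigr),\qquad \cF_\eps(k,x)=\bigl(\eps\beta(x/\eps),\,x\bigr)\quad(\eps>0).
\]
Use the $\ell^1$ norms for $\eps=0$. For $\eps>0$ use $|k|+|x|/\eps$ on $\Gamma$ and $|y_1|/\eps+|y_2|$ on $\Omega$. Then $D_\eps(k,x)=(x,x)$ for all $\eps$, and the linear conditions of Definition~\ref{def:BW} hold with $\fK=\bR\times0$ and $\fC=0\times\bR$. In isometric coordinates $\cF_\eps$ becomes $(k,x)\mapsto(\beta(x),\eps x)$, so the nonlinear bounds hold to all orders. The regularizing conditions are trivial, as is pointwise continuity at $\eps_0>0$.

At $\eps_0=0$, the condition $\rT^\ell\cF_0(\underline k,\underline x)\in\rT^\ell\fC$ says that $\underline x=\rT^\ell h(\underline k)$. If the base point has $k=0$, then $\underline x=0$. If $k\ne0$, then $x>0$, and $\beta(\cdot/\eps)$ vanishes near $x$ for small $\eps$. In both cases $\rT^\ell\cF_\eps(\underline k,\underline x)=\rT^\ell\cF_0(\underline k,\underline x)$ for small $\eps$. So the family is $\cC^\ell$-regular for every $\ell$.

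However, $f_0=h$ and $f_\eps=0$ for $\eps>0$. The zero set is
\[
\{(\eps,k,0)\,|\,\eps>0\}\cup\{(0,0,0)\}.
\]
Neither it nor its intersection with a set $\{\|\gamma\|_\eps<R\}$ is locally compact at the origin. Hence no continuous map on an open subset of $\Delta\times\fK$ describes it there, contrary to \cite[Thm.~1.8]{BW}. The step that fails is the proof of adiabatic $\cC^0$ regularity in \cite[Thm.~4.10]{BW}. It applies the contraction estimate for the parameter $\eps$ at the point $\sigma_{\eps_0}(\fk)$, which here lies outside the ball on which that estimate holds.
\end{example}

\begin{example}[Topology]\label{ex:open}
Let $\Gamma=\Omega$ be the rapidly decreasing sequences $(x_i)_{i\ge1}$. Choose $\chi\in\cC^\infty_c((\frac12,2))$ with $\chi(1)=1$, and set
\[
\cF_\eps(x)_i=(1+\eps i)x_i-2\eps\chi(ix_i).
\]
Use the $\ell^1$ norms for $\eps=0$, and otherwise $\sum i(1+\eps i)|x_i|$ on $\Gamma$ and $\sum i|y_i|$ on $\Omega$. Then $D_\eps$ is an isometry and $c_\Delta(\eps)=\eps$. The nonlinear term has finitely many nonzero entries, and its $k$-th derivative has norm at most $2\sup|\chi^{(k)}|$. Thus the family is $\cC^\ell$-regular for all $\ell$, with $\sigma_\eps=0$. It is linear, and tempered, on $\{\sum i|x_i|<\frac12\}$.

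If $e_i$ is the $i$-th unit vector, the zeros $(1/i,e_i/i)$ lie outside the chart and converge to $(0,0)$ in $\Delta\times(\Gamma,\|\cdot\|_0)$. So in general the Fr\'echet topology in Theorem~\ref{thm:BW}(a) cannot be replaced by that of $\|\cdot\|_0$.
\end{example}

\begin{example}[Polynomial growth]\label{ex:growth}
Let $\ell_j$ be the space of sequences $(x_i)_{i\ge0}$ with $\sum e^{ji^2}|x_i|<\infty$. Put $\Gamma=\bigcap\ell_j$, $\Omega=\Gamma\times\bR$, and $\theta=e^{-1/\eps^3}$. With the convention $x_{-1}=1$, define for $\eps\in[0,\frac14)$
\[
\cF_\eps(x)=\Bigl(\bigl((1+\theta e^{i^2})x_i-\eps x_{i-1}\bigr)_{i\ge0},\ \ \eps\sum_{i\ge1}\beta\bigl(e^{i^{3/2}}(\eps-\tfrac1i)\bigr)x_i\Bigr).
\]
Use the levels $\ell_j\to\ell_j\times\bR$ at $\eps=0$ and $\ell_{j+1}\to\ell_j\times\bR$ otherwise. [Smoothness] holds because $e^{\nu i^{3/2}}=O(e^{i^2})$ for each $\nu$. [Index] and [Elliptic Regularity] hold because the shift maps $\ell_{j+1}$ boundedly to $\ell_{j+1/2}$.

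Use the $\ell^1$ norms for $\eps=0$, and otherwise $\sum2^i(1+\theta e^{i^2})|x_i|$ and $\sum2^i|y_i|+|c|$. The first component of $D_\eps$ is within $\frac12$ of an isometric isomorphism, and we can take $c_\Delta(\eps)=C\eps+\sup_i\min\{\theta e^{i^2},2^{-i}\}$. So this affine family is $\cC^\ell$-regular for all $\ell$, with $\fK=0$ and $\fC=0\times\bR$, and it satisfies \eqref{eq:stable}. Its solution is $x_i=\eps^{i+1}\prod_{l\le i}(1+\theta e^{l^2})^{-1}$. Hence
\[
f'(1/i)=(1+o(1))\,i^{-i-2}e^{i^{3/2}}\longrightarrow\infty ,
\]
and $f$ is not $\cC^1$ on any neighbourhood of $0$.
\end{example}

\subsection{Quilted Floer Trajectories with Several Shrinking Strips}\label{sec:QF}

Let $(M_i,\omega_i)_{i\in I}$ be finitely many symplectic manifolds with compatible almost complex structures $J_i$, which may depend on $t\in[0,1]$. Put $M=\prod M_i$ and $\Sigma=\bR\times[0,1]$. Let $L\subset M\times M^-$ be a Lagrangian submanifold that meets the diagonal transversely at $(x^\pm,x^\pm)$. The quilts of \cite{WWq} arise when $L$ is a product of Lagrangian correspondences, with the factors reordered.

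Let $\cM$ be the set of pairs $(\delta,u)$ of widths $\delta\in[0,\infty)^I$ and smooth maps $u:\Sigma\to M$ with
\[
\pd_tu_i=\delta_iJ_i(u_i)\pd_su_i,\qquad u_\pd(s):=(u(s,0),u(s,1))\in L,
\]
such that $u-x^\pm$, in a chart near each end, lies in $H^\infty=\bigcap H^j$. We give $\cM$ the topology of uniform convergence. For $T\subset I$ let $D_T=\{(x,y)\,|\,x_i=y_i\text{ for }i\in T\}$. Transversality of $L$ and $D_T$ is the condition of immersed composition across the strips in $T$.

\begin{theorem}\label{thm:QF}
Let $(\delta^0,u)\in\cM$ and $T=\{i\,|\,\delta^0_i=0\}$, and suppose that $L\pitchfork D_T$ along $u_\pd$. Then there are finite dimensional spaces $\fK,\fC$, a neighbourhood $X$ of $0$ in $[0,\infty)^T\times\bR^{I\smallsetminus T}\times\fK$, and $\cC^\infty$ maps $f:X\to\fC$ and $X\times\Sigma\to M$, $(\eps,\fk,s,t)\mapsto u_{\eps,\fk}(s,t)$, such that
\[
f^{-1}(0)\to\cM,\qquad(\eps,\fk)\mapsto(\delta^0+\eps,u_{\eps,\fk})
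\]
is a homeomorphism onto an open neighbourhood of $(\delta^0,u)$. Here $\fK$ and $\fC$ are the kernel and cokernel of the linearized equation at $(\delta^0,u)$. The charts with $\fC=0$ make the union of their images a smooth manifold with corners.
\end{theorem}

We have not divided by translations. Restricting $f$ to a hyperplane in $\fK$ complementary to $\pd_su$ imposes a linear slice condition for that action.

\step{The family.} Call the strips in $T=\{1,\dots,n\}$ thin and the others thick. Choose Darboux charts at $x_i^\pm$, with values in symplectic vector spaces $E_i$, and metrics that are standard in these charts. Choose symplectic trivializations of $u_i^*\rT M_i$ that are standard for large $|s|$ and independent of $t$ for thin $i$. The exponential maps then identify maps near $u$ with small functions $\gamma:\Sigma\to E=\bigoplus E_i$. Let $b(s,\cdot)$ be a smooth family of submersions from a neighbourhood of $0\in E\times E$ to $E$ that cut out $L$. For large $|s|$ we take them to be induced by fixed defining functions near $(x^\pm,x^\pm)$. With $\delta=\delta^0+\eps$, the equations become $\cF_\eps(\gamma)=0$, where
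\[
\cF_\eps(\gamma)=\Bigl(\bigl(\pd_t\gamma_i-\delta_i(J_i(s,t,\gamma_i)\pd_s\gamma_i+Y_i(s,t,\gamma_i))\bigr)_{i\in I},\ \ b(s,\gamma_\pd)\Bigr).
\]
For thick $i$ the term $Y_i$ also depends smoothly on $\delta_i$, since it absorbs the $t$-derivative of the chart. All coefficients have bounded derivatives and converge at the ends, and the derivatives of $Y_i$ of every order are dominated by square integrable functions of $s$.

We take $\Gamma=H^\infty(\Sigma,E)$, $\Omega=\Gamma\times H^\infty(\bR,E)$, $|\cdot|=\|\cdot\|_{L^2}$, and $\cV=\{\|\gamma\|_{\cC^2}<r\}$ for a small $r$. The linearization is
\[
\rD\cF_\eps(\gamma)\xi=\Bigl(\bigl(\pd_t\xi_i-\delta_i(J_i\pd_s\xi_i+A_i\xi_i)\bigr)_i,\ B(s)\xi_\pd\Bigr)=:(\eta,\zeta).
\]
At $\gamma=0$ the space $\Lambda(s)=\ker B(s)$ is Lagrangian, and it is transverse to the linear subspace $D_T\subset E\times E^-$ for all $s\in[-\infty,\infty]$.

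\step{The scales.} On the stratum $\Delta_S^\circ$, call a strip null if $\delta_i=0$, that is, if $i\in T\smallsetminus S$. On level $(S,j)$ we take $\zeta\in H^{j+1/2}(\bR)$ and
\begin{align*}
\xi_i&\in H^{j+1}(\Sigma),&\eta_i&\in H^j(\Sigma)&&\text{if }\delta_i>0,\\
\xi_i&\in H^{j+1}([0,1],H^{j+1/2}(\bR)),&\eta_i&\in H^j([0,1],H^{j+1/2}(\bR))&&\text{if }\delta_i=0 .
\end{align*}
The scales start at $j=3$, but for linear operators we use all $j\ge0$.

Write $\|\cdot\|_m$ for the norm of $H^m(\bR)$ or of $L^2([0,1],H^m(\bR))$. Put $[\eta_i]_m=\delta_i^{-1/2}\|\eta_i\|_m$ if $\delta_i>0$, and $[\eta_i]_m=\|\eta_i\|_{m+1/2}$ if $\delta_i=0$. The estimates are stated in the auxiliary norms
\[
\|\xi\|_{\eps,m}=\sum_i\bigl([\pd_t\xi_i]_m+\delta_i^{1/2}\|\xi_i\|_{m+1}\bigr)+\|\xi_\pd\|_{m+1/2},\qquad
\|(\eta,\zeta)\|_{\eps,m}=\sum_i[\eta_i]_m+\|\zeta\|_{m+1/2}.
\]
Integration in $t$ shows that $\|\xi\|_m+\|\pd_t\xi\|_m\le C\|\xi\|_{\eps,m}$. We write $\xi'$ for the thick components of $\xi$.

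\begin{lemma}\label{lem:energy}
If $r$ is small, then for $|\eps|<r$, $\gamma\in\cV$, $\xi\in\Gamma$ and $m\ge0$,
\begin{equation}\label{eq:energy}
\|\xi\|_{\eps,m}\le C\bigl(\|\rD\cF_\eps(\gamma)\xi\|_{\eps,m}+\|\xi'\|_0\bigr).
\end{equation}
The constant depends only on $m$ and on a bound for $\|\gamma\|_{\cC^{m+1}}$.
\end{lemma}

\begin{proof}
First let $m=0$ and $\gamma=0$. Subtracting $\int_0^t\eta_i$ from the null components changes both sides by at most $C\|(\eta,\zeta)\|_{\eps,0}$. So we may assume $\pd_t\xi_i=0$ on null strips. Put
\[
\cE^2=\sum_{\delta_i>0}\bigl(\delta_i^{-1}\|\pd_t\xi_i\|_0^2+\delta_i\|\xi_i\|_1^2\bigr),\qquad\cR=\|(\eta,\zeta)\|_{\eps,0}+\|\xi'\|_0 .
\]
For $\delta_i>0$ we have, pointwise in the metric $\omega_i(\cdot,J_i\cdot)$,
\[
\delta_i^{-1}|\pd_t\xi_i-\delta_iJ_i\pd_s\xi_i|^2=\delta_i^{-1}|\pd_t\xi_i|^2+\delta_i|\pd_s\xi_i|^2-2\omega_i(\pd_s\xi_i,\pd_t\xi_i).
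\]
The last term vanishes on null strips. Its sum over all $i$ integrates to $-\int_\bR\hat\omega(\xi_\pd,\pd_s\xi_\pd)$, where $\hat\omega=\omega\oplus-\omega$. Let $\Pi(s)$ be the orthogonal projection to $\Lambda(s)$, and $\lambda=\Pi\xi_\pd$. Since $\Lambda$ is Lagrangian, $\hat\omega(\lambda,\pd_s\lambda)=\hat\omega(\lambda,(\pd_s\Pi)\lambda)$. Also $\|\xi_\pd-\lambda\|_{1/2}\le C\|\zeta\|_{1/2}$. Therefore
\begin{equation}\label{eq:E}
\cE^2\le C\Bigl(\cR^2+\cR\|\xi_\pd\|_{1/2}+\|\xi_\pd\|_0^2+|\eps|\sum_{i\in T}\|\xi_i\|_0^2\Bigr).
\end{equation}

Next we estimate the boundary values. The linear map
\[
(x,y)\mapsto\bigl(B(s)(x,y),\ (y_i-x_i)_{i\in T},\ (x_i,y_i)_{i\notin T}\bigr)
\]
has kernel $\Lambda(s)\cap D_T^{\hat\omega}=(\Lambda(s)+D_T)^{\hat\omega}=0$. So it has a left inverse that is bounded in $s$ with all derivatives. For thin $i$ let $d_i=\xi_i(\cdot,1)-\xi_i(\cdot,0)$. Then $\|d_i\|_0\le|\eps|^{1/2}\cE$. Functions on $[0,1]$ satisfy $|h(1)-h(0)|^2\le C\|h\|_{L^2}\|h'\|_{L^2}$, as one sees by subtracting the mean. Applying this to the Fourier transform in $s$ gives $\|d_i\|_{1/2}^2\le C\|\xi_i\|_1\|\pd_t\xi_i\|_0\le C\cE^2$. Together with the trace inequalities on the thick strips, this yields
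\[
\|\xi_\pd\|_{1/2}\le C(\cR+\cE),\qquad\|\xi_\pd\|_0^2\le C\bigl(\cR^2+\cR\cE+|\eps|\cE^2\bigr).
\]
Moreover $\|\xi_i\|_0\le\|\xi_\pd\|_0+\cE$ for thin $i$. Now \eqref{eq:E} reads $\cE^2\le C(\cR^2+\cR\cE+|\eps|\cE^2)$. For small $\eps$ we get $\cE\le C\cR$, which proves this case.

The case $m=0$ with $\gamma\ne0$ follows, because $\rD\cF_\eps(\gamma)-\rD\cF_\eps(0)$ has norm at most $C\|\gamma\|_{\cC^1}$ for $\|\cdot\|_{\eps,0}$. For $m\ge1$ apply that case to $\pd_s^m\xi$. Both $\|[\pd_s^m,\rD\cF_\eps(\gamma)]\xi\|_{\eps,0}$ and $\|\pd_s^m\xi'\|_0$ are at most $C\|\xi\|_{\eps,m-1}$, so induction finishes the proof.
\end{proof}

\begin{lemma}\label{lem:index}
For $\eps\in\Delta_S^\circ$ and $j\ge0$, the operator $\rD\cF_\eps(0)$ is Fredholm on level $(S,j)$, and its index is independent of $S,j,\eps$.
\end{lemma}

\begin{proof}
We use the standard index theorem for quilted strips of positive widths \cite{Fl,RS}, \cite[\S5]{WWq}. It concerns the operator $\xi\mapsto\eta$ from $\{\xi\in H^{j+1}\,|\,\xi_\pd\in\Lambda\}$ to $H^j$, where $\Lambda$ is a Lagrangian path with limits transverse to the diagonal and $A_i\to0$ at the ends. This operator is Fredholm, and up to a universal sign its index is the Maslov index of $\Lambda$ relative to the diagonal.

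Let $T'=T\smallsetminus S$. Restricting to the kernel of a surjective component does not affect the Fredholm property or the index. We do this first for the components $\pd_t\xi_i$ with $i\in T'$. We then do it for $B\xi_\pd$, which remains surjective because $\Lambda\pitchfork D_{T'}$. The null components are now determined by the boundary values of the others. What remains is the standard operator on the strips of positive width, with boundary condition the symplectic reduction $\Lambda'(s)\cong\Lambda(s)\cap D_{T'}$.

The two Maslov indices agree, as in \cite[\S2.1]{WW}. Indeed, perturb $\Lambda$ slightly so that its crossings with the diagonal are regular. The diagonal lies in $D_{T'}$, so $\Lambda$ and $\Lambda'$ have the same crossings. The crossing form is $\hat\omega(\lambda,\dot\lambda)$ for any curve $\lambda(s)\in\Lambda(s)$ through the given vector. Choosing this curve in $D_{T'}$ identifies the two crossing forms.
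\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QF}]
We verify the hypotheses of Theorem~\ref{thm:main} and then compare topologies.

\step{Smoothness:} This follows from the Sobolev multiplication and trace theorems, since on a null strip $\cF_\eps$ is the linear map $\pd_t$.

\step{Stability:} Let $\fK=\ker\rD\cF_0(0)$, and let $\pi$ be a projection onto it given by integration against compactly supported smooth functions. Since $\pd_t$ is surjective, we can choose a complement $\fC\subset\Omega$ of the image whose elements have $\eta_i=0$ for thin $i$. Then $\|\fc\|_{\eps,m}\le C_m|\fc|$. By Lemma~\ref{lem:index} and the argument after Definition~\ref{def:tempered}, $\rD g_0(0)$ is invertible on level $(\emptyset,0)$. Hence
\begin{align*}
\|\xi'\|_0+|\fc|&\le C\bigl(|\pi\xi|+\|\rD\cF_0(0)\xi-\fc\|_{0,0}\bigr)\\
&\le C\bigl(|\pi\xi|+\|\rD\cF_\eps(\gamma)\xi-\fc\|_{\eps,0}\bigr)+C\bigl(|\eps|^{1/2}+\|\gamma\|_{\cC^1}\bigr)\|\xi\|_{\eps,1}.
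\end{align*}
For the second inequality, note that the null components agree. The thick and boundary components differ by at most $C(|\eps|+\|\gamma\|_{\cC^1})\|\xi\|_{\eps,0}$. On the remaining strips, $\|\pd_t\xi_i\|_{1/2}\le\delta_i^{1/2}\|\xi\|_{\eps,1}$.

After decreasing $r$ we can absorb the last term, using \eqref{eq:energy} with $m=1$. Applying \eqref{eq:energy} once more gives, for all $m\ge1$,
\begin{equation}\label{eq:QFstable}
\|\xi\|_{\eps,m}+|\fc|\le C\bigl(|\pi\xi|+\|\rD\cF_\eps(\gamma)\xi-\fc\|_{\eps,m}\bigr),
\end{equation}
with constants as in Lemma~\ref{lem:energy}. On $\Omega$ we have $\|\cdot\|_{\eps,1}\le C\rho^{-1/2}\|\cdot\|_{H^2}$, so \eqref{eq:stable} follows.

\step{Polynomial Growth and Index:} Take $m=j$ and $\fc=0$ in \eqref{eq:QFstable}, and recover the $t$-derivatives from $\pd_t\xi_i=\eta_i+\delta_i(J_i\pd_s\xi_i+A_i\xi_i)$. This gives
\[
\|\xi\|_{S,j}\le C\rho^{-1}\bigl(\|\rD\cF_\eps(\gamma)\xi\|_{S,j}+|\pi\xi|\bigr),
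\]
which is [Polynomial Growth]. It also shows that $\rD\cF_\eps(\gamma)$ is semi-Fredholm for all $\gamma$ in the convex set $\cV$. So [Index] follows from Lemma~\ref{lem:index} by homotopy invariance.

\step{Elliptic Regularity:} Let $\gamma\in\cV_S^j$ with $j\ge3$ and $\cF_\eps(\gamma)\in\Omega$, and put $\xi=\pd_s^j\gamma\in\Gamma_S^0$. The difference $\pd_s^j\cF_\eps(\gamma)-\rD\cF_\eps(\gamma)\xi$ involves $s$-derivatives of $\gamma$ of order at most $j$ in the interior, and at most $j-1$ on the boundary. By Sobolev multiplication it has finite $\|\cdot\|_{\eps,1}$-norm. The case $m=0$ of \eqref{eq:energy} only used that $\|\gamma\|_{\cC^1}$ is small. Applied to difference quotients of $\xi$, it shows that $\pd_s\xi\in\Gamma^0_S$. The equation supplies the $t$-derivatives, so $\gamma\in\Gamma_S^{j+1}$. By induction $\gamma\in\Gamma$.

\step{The $\cC^0$ topology:} Theorem~\ref{thm:main} now provides a smooth chart whose image is open in the topology of $\Delta\times\Gamma$. Let $\gamma\in\Gamma$ be any zero of $\cF_\eps$ that is small in $\cC^0$, and write $0=\cF_\eps(0)+\rD\cF_\eps(0)\gamma+Q_\eps(\gamma)$. Then
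\[
\|\cF_\eps(0)\|_{\eps,m}\le C_m|\eps|^{1/2},\qquad\|Q_\eps(\gamma)\|_{\eps,m}\le C_m\|\gamma\|_{\cC^0}\|\gamma\|_{\eps,m}.
\]
The second bound is Moser's composition estimate in the variable $s$. For each $t$ it bounds the $H^m(\bR)$-norm of the $i$-th component of $Q_\eps(\gamma)$ by $C\delta_i\|\gamma\|_{\cC^0}\|\gamma_i(\cdot,t)\|_{m+1}$. It bounds the $H^{m+1/2}$-norm of the boundary component by $C\|\gamma\|_{\cC^0}\|\gamma_\pd\|_{m+1/2}$.

Now apply \eqref{eq:QFstable} at the base point $0$ with $\xi=\gamma$. Once $\|\gamma\|_{\cC^0}$ is small, depending on $m$, we obtain $\|\gamma\|_{\eps,m}\le C_m(|\eps|^{1/2}+\|\gamma\|_{\cC^0})$. So along any sequence of zeros with $\eps\to0$ and $\|\gamma\|_{\cC^0}\to0$, we have $\gamma\to0$ in $H^1([0,1],H^m(\bR))$ for every $m$. The equation then gives convergence of all $t$-derivatives, so $\gamma\to0$ in $\Gamma$.

Thus the image of the chart contains a $\cC^0$-neighbourhood of $(\delta^0,u)$. The inverse $(\eps,\pi\gamma)$ is $\cC^0$-continuous, so after shrinking $X$ the chart is a homeomorphism onto a $\cC^0$-open set. Finally, a transition map is obtained by expressing $u_{\eps,\fk}$ in other exponential coordinates and integrating over a compact set. It is therefore smooth.
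\end{proof}

\section{Proofs}\label{sec:proofs}

To prove Theorems~\ref{thm:main} and \ref{thm:BW}(a) together, we allow a more general right hand side. Fix a compact convex set $Y_0\subset\bR^p$ and a smooth map $z:\Delta\times\bR^p\to Z$ that vanishes on $\{0\}\times Y_0$. Writing $x=(\eps,y)$, we solve
\begin{equation}\label{eq:z}
g_\eps(\sigma(x))=z(x),\qquad\sigma|_{\{0\}\times Y_0}=0 .
\end{equation}
A {\bf box} is a set $X=\{\eps\in\Delta\,|\,\max|\eps_i|<r'\}\times Y$, where $Y$ is a bounded convex open neighbourhood of $Y_0$. Its parts over $\Delta_S$ and $\Delta_S^\circ$ are $X_S$ and $X_S^\circ$. The set $\pd X_S=X_S\smallsetminus X_S^\circ$ is the union of the facets $X_{S\smallsetminus\{i\}}$ for $i\in S$.

A smooth function on $X_S$ is {\bf flat} if it vanishes to infinite order on $\pd X_S$. For $S\neq\emptyset$, the function $\rho$ on $X_S^\circ$ is the distance to $\pd X_S$. Hence the flat functions are the extensions by zero of those smooth functions on $X_S^\circ$ whose derivatives of all orders are, locally uniformly near $\pd X_S$, $O(\rho^N)$ for every $N$. We abbreviate this by $O(\rho^\infty)$.

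A smooth solution of an equation $G(x,\sigma(x))=0$ is {\bf nondegenerate} if each $P(x)=\rD_wG(x,\sigma(x)):W\to Z$ is bijective, and $x\mapsto P(x)^{-1}b(x)$ is smooth for every smooth $Z$-valued function $b$ on an open subset of the domain.

\subsection{Inverses with Polynomial Bounds}

We begin with the classical contraction principle.

\begin{lemma}\label{lem:newton}
Let $g$ be a $\cC^1$ map between Banach spaces, defined on the closed ball of radius $R$ about $a$. Suppose that $\|\rD g(a)^{-1}\|\le\kappa$, and that $\|\rD g(w)-\rD g(a)\|\le1/(2\kappa)$ on the ball. Then on the ball
\[
\|\rD g(w)^{-1}\|\le2\kappa,\qquad\|w-w'\|\le2\kappa\|g(w)-g(w')\|,
\]
and $g$ attains every value $z$ with $\|z-g(a)\|\le R/(2\kappa)$.
\end{lemma}

\begin{proof}
The map $w\mapsto w-\rD g(a)^{-1}(g(w)-z)$ has derivative of norm at most $\frac12$. This gives both estimates. For $z$ as stated it preserves the ball, so it has a fixed point.
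\end{proof}

\begin{lemma}\label{lem:poly}
Let $B\subset\Delta_S^\circ\times\cW$ be relatively compact in $\Delta_S\times\cW$, and suppose that \eqref{eq:stable} holds on $B$. For every sufficiently large $j$ there are $c_j,C_j,N_j>0$ with the following property. For all $(\eps,a)\in B$, Lemma~\ref{lem:newton} applies to $g_\eps$ on level $(S,j)$, with centre $a$, radius $c_j\rho^{N_j}$, and $\kappa=C_j\rho^{-N_j}$.
\end{lemma}

\begin{proof}
For large $j$ we have $q\le C\|\cdot\|_{S,j}$. Inserting \eqref{eq:stable} into [Polynomial Growth] gives
\[
\|v\|_{S,j}\le C_j\rho^{-N_j}\|\rD g_\eps(a)v\|_{S,j}
\]
on $W$, and by density on $W_S^j$. The index is zero, so $\rD g_\eps(a)$ is invertible. By [Smoothness] and compactness, $\rD^2g_\eps$ is defined and bounded within a fixed $\|\cdot\|_{S,j}$-distance of $B$. This determines $c_j$.
\end{proof}

\begin{lemma}\label{lem:stratum}
Let $\sigma:X_S^\circ\to W_S^j$ be a continuous solution of $g_\eps(\sigma)=z$ along which $\rD g_\eps$ is invertible on level $(S,j)$. Then $\sigma$ is a smooth map to $W$, and it is nondegenerate on $X_S^\circ$.
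\end{lemma}

\begin{proof}
By [Elliptic Regularity], $\sigma$ takes values in $W$. On each higher level $\rD g_\eps(\sigma)$ is injective of index zero, hence invertible. The implicit function theorem on that level gives a smooth local solution through any given point. By local uniqueness on level $j$ it equals $\sigma$. Finally, inversion of operators is smooth on each level.
\end{proof}

\subsection{Formal Solutions}\label{sec:formal}

For one parameter, the next lemma is the usual construction of a formal power series. At a corner we expand in powers of the product of the parameters, so that no compatibility between separate expansions has to be checked.

\begin{lemma}\label{lem:formal}
Let $S\ne\emptyset$, and let $G$ be a map from $X_S\times\cW$ or $X_S\times W$ to $Z$ that extends smoothly to every level $(S,j)$. Let $\sigma$ be a function on $\pd X_S$ that is a nondegenerate solution of $G(x,\sigma(x))=0$ on each facet. Then on any relatively compact smaller box, $\sigma$ has a smooth extension $a:X_S\to W$ such that $G(x,a(x))$, which is defined near $\pd X_S$, is flat.

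If $G(\cdot,y,0)=0$ and $\sigma(\cdot,y)=0$ for some $y$, then $a(\cdot,y)=0$.
\end{lemma}

\begin{proof}
For $T\subset S$ let $p_T$ set the coordinates in $T$ to zero. A function $h$ on $\pd X_S$ that is smooth on each facet has the smooth extension
\[
\mathrm{Ext}(h)=\sum_{\emptyset\ne T\subset S}(-1)^{|T|+1}\,h\circ p_T .
\]
Indeed, where $\eps_i=0$ all terms cancel in pairs except the one with $T=\{i\}$. Put $\tau=\prod_{i\in S}\eps_i$. By the fundamental theorem of calculus, a smooth function that vanishes on $\pd X_S$ is $\tau$ times a smooth function.

Let $a_0=\mathrm{Ext}(\sigma)$, so that $G(x,a_0)=\tau e_1$ near $\pd X_S$. Suppose that $G(x,a_{\nu-1})=\tau^\nu e_\nu$ near $\pd X_S$, with $e_\nu$ smooth. By nondegeneracy we can define the smooth functions
\[
v_\nu=-\mathrm{Ext}\bigl(P^{-1}e_\nu|_{\pd X_S}\bigr),\qquad a_\nu=a_{\nu-1}+\tau^\nu v_\nu .
\]
Then
\[
G(x,a_\nu)=\tau^\nu\Bigl(e_\nu+\int_0^1\rD_wG(x,a_{\nu-1}+t\tau^\nu v_\nu)v_\nu\,dt\Bigr).
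\]
The bracket vanishes on $\pd X_S$, so it has the form $\tau e_{\nu+1}$, and the induction continues.

We sum the series by Borel's method. Let $\chi$ be a cutoff function equal to $1$ near $0$. On a relatively compact box, the norm of $\chi(\tau/t)\tau^\nu v_\nu$ in $\cC^{\nu-1}(X_S,W_S^\nu)$ is $O(t)$ as $t\to0$. Choose $t_\nu$ so that it is at most $2^{-\nu}$. Then $a=a_0+\sum_{\nu\ge1}\chi(\tau/t_\nu)\tau^\nu v_\nu$ converges with all derivatives on every level. It has the same $\nu$-jet as $a_\nu$ along $\pd X_S$, so $G(x,a)$ is flat.

Since $\mathrm{Ext}$ acts separately for each $y$, the last assertion follows by induction on $\nu$.
\end{proof}

\subsection{Solution Maps}\label{sec:sol}

\begin{lemma}\label{lem:correct}
Let $\sigma$ and $a$ be as in Lemma~\ref{lem:formal}, for $G(x,w)=g_\eps(w)-z(x)$. Suppose that $a$ takes values in $\cW$, and that an estimate \eqref{eq:stable} holds at $(\eps,a(x))$ for all $x\in X_S^\circ$. Then, after shrinking the box, $\sigma$ extends to a nondegenerate solution on $X_S$. This solution equals $a$ wherever $G(x,a(x))=0$.
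\end{lemma}

\begin{proof}
Pass to a relatively compact box. Then $e=g_\eps(a)-z$ and its derivatives are uniformly $O(\rho^\infty)$, and Lemma~\ref{lem:poly} applies along $a$ on all levels $j\ge j_0$.

\step{Existence:} For each $j\ge j_0$ there is $\rho_j>0$ such that $\|e\|_{S,j}\le c_j\rho^{2N_j}/(4C_j)$ when $\rho\le\rho_j$. For these $x$, Lemma~\ref{lem:newton} gives a unique solution $a+d_j$ in the ball of radius $c_j\rho^{N_j}$. It lies in the interior of the ball and satisfies
\[
\|d_j\|_{S,j}\le2C_j\rho^{-N_j}\|e\|_{S,j}=O(\rho^\infty).
\]
Shrink the box so that $\rho\le\rho_{j_0}$ on $X_S^\circ$, and put $d=d_{j_0}$ and $\sigma=a+d$ there. By the implicit function theorem and uniqueness, $\sigma$ is continuous on level $j_0$. By Lemma~\ref{lem:stratum} it is smooth and nondegenerate on $X^\circ_S$.

After decreasing $\rho_j$, the solution $a+d_j$ lies in the uniqueness ball of level $j_0$, so $d_j=d$. With $P(x)=\rD g_\eps(\sigma(x))$ we conclude that, for $\rho\le\rho_j$,
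\begin{equation}\label{eq:flat}
\|d\|_{S,j}=O(\rho^\infty),\qquad\|P(x)^{-1}\|_{Z_S^j\to W_S^j}\le2C_j\rho^{-N_j}.
\end{equation}

\step{Smoothness up to the boundary:} Apply a derivative $\pd_x^\alpha$ with $\alpha\neq0$ to $g_\eps(a+d)-g_\eps(a)=-e$. This expresses $P\,\pd^\alpha d$ as $-\pd^\alpha e$ plus terms of two kinds. Those of the first kind contain a factor $\pd^{\alpha'}d$ with $0<|\alpha'|<|\alpha|$. Those of the second kind contain the difference between the values of a derivative of $g$ at $(\eps,a+d)$ and at $(\eps,a)$. Each derivative of $g$ is bounded on level $j$ near the compact closure of the graph of $a$. So \eqref{eq:flat} and induction on $|\alpha|$ give $\pd^\alpha d=O(\rho^\infty)$ on every level. Thus $d$ extends by zero to a flat function, and $\sigma=a+d$ is smooth on $X_S$.

\step{Nondegeneracy:} We know that $P(x)$ is bijective on both $X_S^\circ$ and $\pd X_S$. Let $b$ be smooth. Using a cutoff, we may assume that it is defined on all of $X_S$. The function $P^{-1}b$ is a nondegenerate solution of the affine equation $P(x)v-b(x)=0$ on each facet. So on any relatively compact box, Lemma~\ref{lem:formal} gives a smooth $v$ such that $b'=b-Pv$ is flat. By \eqref{eq:flat} and the formula $\pd P^{-1}=-P^{-1}(\pd P)P^{-1}$, all derivatives of $P^{-1}$ on $X_S^\circ$ grow at most polynomially on each level as $\rho\to0$. Hence $P^{-1}b'$ is flat, and $P^{-1}b=v+P^{-1}b'$ is smooth.
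\end{proof}

\step{Induction over the faces.} We can now construct a nondegenerate solution of \eqref{eq:z}. On $X_\emptyset$ it exists by the implicit function theorem at $(\eps,w)=(0,0)$ on level $(\emptyset,0)$, together with Lemma~\ref{lem:stratum}. We then take the faces in order of increasing $|S|$. At each step $\sigma$ is already defined on $\pd X_S$, and Lemma~\ref{lem:formal} provides $a$. Since $a$ vanishes on $\{0\}\times Y_0$, shrinking the box makes $a$ take values in any prescribed neighbourhood of $0\in W$. Lemma~\ref{lem:correct} then extends $\sigma$ over $X_S$, provided that
\begin{equation}\label{eq:need}
\text{after shrinking, an estimate \eqref{eq:stable} holds at $(\eps,a(x))$ for all $x\in X_S^\circ$.}
\end{equation}
The box is shrunk only finitely many times, and the last face is $X$ itself.

\subsection{Finite Dimensional Reduction}\label{sec:red}

The uniqueness balls above shrink as $\rho\to0$. The next lemma shows that they nevertheless contain all nearby solutions. Given a sequence $\eps_\nu$ with $\rho_\nu=\rho(\eps_\nu)$, call a sequence $h_\nu$ in a Fr\'echet space {\bf negligible} if $\rho_\nu^{-N}h_\nu\to0$ for every $N$.

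\begin{lemma}\label{lem:unique}
Assume Theorem~\ref{thm:main}(ii). Let $(\eps_\nu,w_\nu)=(\eps_\nu,\fc_\nu,\gamma_\nu)\to(0,0)$ in $\Delta\times\cW$, with all $\eps_\nu\in\Delta_S^\circ$. Put
\[
e_\nu=\cF_{\eps_\nu}(\gamma_\nu)-\fc_\nu,\qquad x_\nu=(\eps_\nu,\pi\gamma_\nu),\qquad d_\nu=w_\nu-\sigma(x_\nu).
\]
If $e_\nu$ is negligible, then so is $d_\nu$ along a subsequence. Along that subsequence, for every large $j$ and all large $\nu$,
\begin{equation}\label{eq:unique}
\|d_\nu\|_{S,j}\le2C_j\rho_\nu^{-N_j}\|e_\nu\|_{S,j},\qquad
\|\rD g_{\eps_\nu}(w_\nu)^{-1}\|_{Z_S^j\to W_S^j}\le2C_j\rho_\nu^{-N_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P(x)=\rD g_\eps(\sigma(x))$, with $x$ in a compact neighbourhood of $(0,0)$. The operators $P(x)^{-1}:Z\to W$ are continuous by the open mapping theorem, and pointwise bounded by nondegeneracy. By the Banach--Steinhaus theorem they are equicontinuous. In particular \eqref{eq:stable} holds along $\sigma$, and Lemma~\ref{lem:poly} applies there. We have $g_{\eps_\nu}(w_\nu)-g_{\eps_\nu}(\sigma(x_\nu))=(0,e_\nu)$. So \eqref{eq:unique} follows from Lemma~\ref{lem:newton} once $d_\nu$ is negligible.

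We prove negligibility by induction on $|S|$. For $S=\emptyset$ it only says that $d_\nu\to0$, which is clear. Otherwise $\rho_\nu\to0$. Pass to a subsequence along which the limits
\[
t_i=\lim_{\nu\to\infty}\frac{\log\eps_{\nu,i}}{\log\rho_\nu}\in[0,1]\qquad(i\in S)
\]
exist. One of them equals $1$, so $S'=\{i\,|\,t_i=0\}$ is a proper subset of $S$. Let $\eps'_\nu\in\Delta_{S'}^\circ$ be obtained by setting the coordinates in $S\smallsetminus S'$ to zero. Then for some $\alpha>0$,
\[
|\eps_\nu-\eps_\nu'|=O(\rho_\nu^\alpha),\qquad\rho(\eps'_\nu)=\rho_\nu^{o(1)}.
\]
By [Smoothness], $\cF_{\eps'_\nu}(\gamma_\nu)-\fc_\nu=O(\rho_\nu^\alpha)$ in $\Omega$. This is negligible with respect to $\rho(\eps_\nu')$. The induction hypothesis and \eqref{eq:unique} for $S'$ give $w_\nu-\sigma(\eps'_\nu,\pi\gamma_\nu)=O(\rho_\nu^{\alpha/2})$ in $W$, along a subsequence. Since $\sigma$ is smooth, also $d_\nu=O(\rho_\nu^{\alpha/2})$ in $W$.

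Taylor's formula gives $\|P(x_\nu)d_\nu-(0,e_\nu)\|_{S,j}=O(\|d_\nu\|_{S,j}^2)$ for every $j$. By equicontinuity of $P^{-1}$, a bound $d_\nu=O(\rho_\nu^\mu)$ in $W$ therefore implies $d_\nu=O(\rho_\nu^{2\mu})$ in $W$. Iterating shows that $d_\nu$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Run the induction with $y=\fk$, $Y_0=\{0\}$ and $z=(\fk,0)$. On a small box $(\eps,a(x))$ lies in $U$, and by flatness the $\Omega$-component of $g_\eps(a)-z$ has $q$-seminorm at most $C\rho^{N+1}\le\rho^N$. Thus \eqref{eq:need} holds, and (ii) follows.

Assume (ii), and suppose that (i) fails. Let $q_\nu$ be an increasing sequence of seminorms defining the topology of $Z$. Negate Definition~\ref{def:stable} with $q=\nu q_\nu$, $N=\nu$, and neighbourhoods shrinking to $(0,0)$. This gives $(\eps_\nu,w_\nu)\to(0,0)$ and $v_\nu$ with $|v_\nu|=1$, such that $e_\nu$ and $\rD g_{\eps_\nu}(w_\nu)v_\nu$ are negligible. A subsequence lies in a single stratum. There the second estimate in \eqref{eq:unique} forces $|v_\nu|\to0$ along a further subsequence, a contradiction.

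Finally, there is an open neighbourhood $O\subset\Delta\times\cW$ of $(0,0)$ in which every solution of $\cF_\eps(\gamma)=\fc$ satisfies $(\fc,\gamma)=\sigma(\eps,\pi\gamma)$. Otherwise there would be a sequence as in Lemma~\ref{lem:unique} with $e_\nu=0$ and $d_\nu\ne0$, contradicting the first estimate in \eqref{eq:unique}. Shrink $X$ so that $(\eps,\sigma(\eps,\fk))\in O$ on $X$. Then
\[
\phi(X)=\{(\eps,\gamma)\,|\,\cF_\eps(\gamma)\in\fC,\ (\eps,\cF_\eps(\gamma),\gamma)\in O,\ (\eps,\pi\gamma)\in X\}
\]
is relatively open. The map $(\eps,\gamma)\mapsto(\eps,\pi\gamma)$ is a continuous inverse of $\phi$. The statement about zero sets follows from $\cF\circ\phi=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BW}(a)]
The estimates \eqref{eq:BW} hold only in the $\eps$-ball of radius $R$, and smallness in $W$ does not place a formal solution in that ball. We therefore add a parameter that joins the formal solution to $0$. Take
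\[
y=(\fk,\lambda)\in\fK\times\bR,\qquad Y_0=\{0\}\times[0,1],\qquad z(\eps,\fk,\lambda)=(\fk,\lambda\cF_\eps(0)).
\]
For $y_1=(0,1)$ we have $g_\eps(0)=z(\eps,y_1)$ for all $\eps$. So $\sigma(\cdot,y_1)=0$ on $X_\emptyset$. By the last assertions of Lemmas~\ref{lem:formal} and \ref{lem:correct}, $a(\cdot,y_1)=0$ and $\sigma(\cdot,y_1)=0$ at every step of the induction.

We verify \eqref{eq:need}. Since $e=g_\eps(a)-z$ is flat, Definition~\ref{def:both} gives $\|e\|_\eps=O(\rho)$ on $X_S^\circ$. On a sufficiently small box, therefore,
\[
\|g_\eps(a(x))-g_\eps(0)\|_\eps\le|\fk|+|\lambda-1|\,\|\cF_\eps(0)\|_\eps+\|e(x)\|_\eps\le\frac R{2C_Q}.
\]
Fix $\eps$. The function $y\mapsto\|a(\eps,y)\|_\eps$ is continuous on the connected set $Y$ and vanishes at $y_1$. By \eqref{eq:BW} it takes no value in $(R/2,R]$. Hence it is at most $R/2$ everywhere. The first estimate in \eqref{eq:BW} and Definition~\ref{def:both} now give
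\[
|v|\le C\|v\|_\eps\le CC_Q\|\rD g_\eps(a)v\|_\eps\le CC_Q\,\rho^{-N}q(\rD g_\eps(a)v),
\]
which is \eqref{eq:need}.

We obtain a nondegenerate solution $\sigma$ on a box. Its restriction to $\lambda=0$ satisfies Theorem~\ref{thm:main}(ii), so the family is stable. The same connectedness argument, with $e=0$, gives $\|\sigma(\eps,\fk,0)\|_\eps\le R/2$ on a smaller box. By uniqueness $\sigma(\eps,\fk,0)=\sigma_\eps(\fk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BW}(b)]
Since $\|\sigma_\eps(\fk)\|_\eps\le R/2$, the convergence \eqref{eq:cont} implies [Confinement]. Conversely, [Confinement] allows us to apply \eqref{eq:BW} to the pair $\sigma_\eps(\fk),\sigma_{\eps_0}(\fk)$ for $\eps$ near $\eps_0$. With $\gamma=\gamma_{\eps_0}(\fk)$ this gives
\[
\|\sigma_\eps(\fk)-\sigma_{\eps_0}(\fk)\|_\eps\le C_Q\|\cF_\eps(\gamma)-\cF_{\eps_0}(\gamma)\|_\eps\longrightarrow0 .
\]
Also by \eqref{eq:BW}, each $\sigma_\eps$ is $C_Q$-Lipschitz. Since $\|\cdot\|_0\le\|\cdot\|_\eps$, the maps $f$ and $\phi$ are continuous. The description of the image follows from uniqueness in the ball, and $(\eps,\gamma)\mapsto(\eps,\pi\gamma)$ is a continuous inverse.

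Let $\ell\ge1$. A uniformly $\cC^\ell$ map extends to a $\cC^\ell$ map of the completions, whose derivatives are the continuous extensions of the original ones \cite[Lemma~2.4]{BW}. So each $\sigma_\eps$ is $\cC^\ell$. Put $Q=\rD g_\eps(\sigma_\eps(\fk))^{-1}$. Then $\rD\sigma_\eps=Q(\cdot,0)$, and $\rD^k\sigma_\eps$ is a universal sum of compositions of $Q$ and the derivatives $\rD^i\cF_\eps(\gamma_\eps(\fk))$ with $2\le i\le k$. As functions of $\fk$, these factors have bounds and moduli of continuity independent of $\eps$. For $Q$ this follows from \eqref{eq:BW} and the identity $Q-Q'=Q(Q'^{-1}-Q^{-1})Q'$.

By the Arzel\`a--Ascoli theorem, the maps $f_\eps$ lie in a compact subset of $\cC^\ell_{\rm loc}(\cV_\fK,\fC)$. On a compact subset this topology agrees with the coarser Hausdorff topology of pointwise convergence. Hence $\eps\mapsto f_\eps$ is continuous into $\cC^\ell_{\rm loc}$, which gives the joint continuity of $\rD^kf_\eps(\fk)$ for all $k\le\ell$.
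\end{proof}

\end{document}
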